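\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Convex-shaped damping by Fourier series]{A short proof of the sharp decay rate for waves with convex-shaped damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the damped wave equation on the two-dimensional torus, with a damping comparable to the $\beta$-th power of the distance to the boundary of a strictly convex region of positive curvature. For regular dampings with $\beta>4$, Sun proved stability at rate $t^{-1+\frac{2}{2\beta+7}}$, and he gave examples for which this rate is optimal. We prove both statements using only Fourier series, one convolution, and an ordinary differential equation with constant coefficients. The argument requires no regularity of the damping and covers every $\beta\geq0$. It gives optimality whenever some closed geodesic avoids the closure of the damped region. The main ingredient is that, on quasimodes, the projection onto a resonant line of the frequency lattice is almost a local operator.
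\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\T^2=\R^2/(2\pi\Z)^2$ and $0\leq a\in L^\infty(\T^2)$. We study the equation
\begin{equation}\label{wave}
\partial_t^2u-\Delta u+a(z)\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
whose energy $\mathcal E[u](t)=\frac12\int_{\T^2}(|\nabla u|^2+|\partial_tu|^2)$ is non-increasing. If $a$ is continuous and every geodesic enters $\{a>0\}$, the energy decays exponentially \cite{RT,BLR}. When there are undamped geodesics, smoother data still decay polynomially, at a rate that depends on how $a$ vanishes \cite{BH,AL}. For a damping on a strip that vanishes to order $\beta$, the sharp rate is $t^{-1+\frac1{\beta+3}}$. This is due to Nonnenmacher (appendix of \cite{AL}) and Stahn \cite{St} for $\beta=0$, and to Kleinhenz \cite{K1} and Datchev--Kleinhenz \cite{DK} in general.

Sun \cite{Sun} discovered that a curved boundary improves this rate: averaging $a$ along an undamped direction raises the order of vanishing from $\beta$ to $\beta+\frac12$. His upper bound uses semiclassical measures, a positive commutator, two pseudodifferential normal forms, and a one-dimensional analysis in several energy regimes. His lower bound transports the quasimodes of \cite{K1} by a normal form. Kleinhenz \cite{K2} and Datchev--Kleinhenz--Prouff \cite{DKP} extended the normal form method to other profiles and shapes, for dampings in $W^{9,\infty}$ with derivative bounds. Achammer--Kleinhenz \cite{AK} simplified the lower bound, for particular dampings with $\beta\geq4$, by conjugating the quasimodes of \cite{K1} with a multiplication operator.

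In this article we prove Sun's theorem without a normal form. The damping is never differentiated, and no resolvent estimate or quasimode for the strip is used.

\subsection{The main result}
We keep the terminology of \cite{Sun}.

\begin{definition}
Equation \eqref{wave} is \emph{stable at rate $t^{-\alpha}$} if there is $C>0$ such that
$\mathcal E[u](t)^{1/2}\leq Ct^{-\alpha}\|(u_0,u_1)\|_{H^2\times H^1}$ for all $t>0$ and all data in $H^2\times H^1$.
\end{definition}

\begin{definition}
A non-empty open set $\omega\subset\T^2$ with finitely many components\footnote{Finiteness is also the standing convention of \cite{Sun}; see Section 4 there. The closures of the components are allowed to touch.} is \emph{locally strictly convex with positive curvature} if each component of its lift to $\R^2$ is a bounded convex domain whose boundary is $C^2$ with positive curvature.
\end{definition}

Write $d(z)=\dist(z,\T^2\setminus\omega)$.

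\begin{thm}\label{main}
Let $\beta\geq0$ and let $\omega$ be locally strictly convex with positive curvature. Let $a$ be measurable, and assume that for some $R_0\geq1$,
\begin{equation}\label{hyp}
a=0\ \text{ outside }\omega,\qquad R_0^{-1}d^{\beta}\leq a\leq R_0\,d^{\beta}\ \text{ in }\omega.
\end{equation}
\begin{itemize}
\item[(a)] Equation \eqref{wave} is stable at rate $t^{-1+\frac2{2\beta+7}}$.
\item[(b)] If some closed geodesic does not meet $\overline\omega$, then there is no $\epsilon>0$ for which \eqref{wave} is stable at rate $t^{-1+\frac2{2\beta+7}-\epsilon}$.
\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Sun}. There one assumes in addition that $\beta>4$, that $a\in C^m$ with $m\geq10$, and that $|\partial^\nu a|\lesssim a^{1-|\nu|/\beta}$ for $|\nu|\leq2$. The two-sided bound is imposed only near $\partial\omega$, but for a continuous damping that is positive in $\omega$ this implies \eqref{hyp}. The optimality statement of \cite{Sun} asks for one example. Part (b) applies to the example given there, and also to $a_0=(r_0^2-|z|^2)_+^\beta$ with $0<r_0<\pi$, which has all the additional properties when $\beta>m$.\footnote{In \cite{Sun} the example is stated with $\beta=m$. The regularity must then be read as $W^{m,\infty}$, which $a_0$ has, because a $C^m$ function vanishing outside a disc is $o(d^m)$ at the boundary.}
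\end{rem}

\begin{rem}
The cases of small $\beta$ and of indicator functions were left open in \cite[\S1.2]{Sun}, and we know of no earlier treatment. For the indicator function of a disc of radius less than $\pi$, Theorem \ref{main} gives the sharp rate $t^{-5/7}$.
\end{rem}

\subsection{Resolvent estimate}
For $\lambda>0$ set $P=-\Delta-\lambda^2$ and $R(\lambda)=(P+i\lambda a)^{-1}$. We denote by $\|\cdot\|$ the norm of $L^2(\T^2)$, for the normalized measure, and also the operator norm on this space. The only result on damped waves that we quote is the Borichev--Tomilov theorem, in the following form.

\begin{prop}[\cite{BT}, {\cite[Proposition 2.4]{AL}}]\label{BT}
Let $0\leq a\in L^\infty(\T^2)$ be positive on a non-empty open set. Then $R(\lambda)$ exists for all $\lambda>0$. For $\alpha>0$, equation \eqref{wave} is stable at rate $t^{-\alpha}$ if and only if $\|R(\lambda)\|=O(\lambda^{\frac1\alpha-1})$ as $\lambda\to+\infty$.
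\end{prop}

The unique continuation hypothesis of \cite{AL} holds because eigenfunctions of $\Delta$ are trigonometric polynomials. Negative $\lambda$ are covered by complex conjugation.

Throughout the article we use the parameters
\begin{equation}\label{scales}
\gamma=\beta+\tfrac12,\qquad \ell=\lambda^{-\frac1{\gamma+2}},\qquad \Lambda=(\lambda\ell)^{\frac12}=\ell^{-\frac{\gamma+1}2},\qquad\text{so that}\quad \Lambda/\lambda=\ell^{\frac{\gamma+3}2}.
\end{equation}
For $\alpha=1-\frac2{2\beta+7}$ we have $\lambda^{\frac1\alpha-1}=\ell^{-1}$. Theorem \ref{main} therefore follows from the next statement.

\begin{thm}\label{resolvent}
Under the assumptions of Theorem \ref{main}, $\|R(\lambda)\|\lesssim\ell^{-1}$ for all large $\lambda$. If some closed geodesic does not meet $\overline\omega$, then $\|R(\lambda)\|\gtrsim\ell^{-1}$ along a sequence $\lambda\to\infty$.
\end{thm}

The upper bound is proved by contradiction, in three steps.
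\begin{itemize}
\item In Section \ref{sec:line} we show that a quasimode violating the bound has a component $e^{iny}v(x)$ that is not small, in suitable coordinates.
\item In Section \ref{sec:local} we show that this component is small in the damped region. With the geometric facts of Section \ref{sec:geom}, this makes $v$ small on the shadow of $\omega$, except in a layer of width $\ell$. The key is Lemma \ref{key}, which replaces the normal forms.
\item In Section \ref{sec:1D} an explicit fundamental solution shows that $v$ is small everywhere else.
\end{itemize}
In Section \ref{sec:opt} we obtain the lower bound by applying Lemma \ref{key} to a truncated sine function.

Several ideas are borrowed. The contradiction set-up, the adapted coordinates and the gain of $\frac12$ by averaging follow \cite{Sun}. Cutting off in a layer where the damping is small goes back to \cite{BH}, and the width $\ell$ is that of \cite{K1,DK}. Section \ref{sec:line} is a variant of the Ingham--Kahane arguments for lattice points used by Jaffard \cite{Ja}; see also \cite{BZ}. Fourier series were recently applied to rough damping by Jaye--Sethi \cite{JS}, who cut an annulus into pieces of length $\sqrt\lambda$ to study exponential decay, and by Deng \cite{De}. Deng expands $|u|^2$ and reduces to one lattice line, by weak limits, to prove $o(t^{-1/2})$ decay for every non-zero bounded damping.

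Implicit constants may depend on $a$ and on the lattice direction $q$ fixed below, but not on $\lambda$.

\section{Contradiction argument and reduction to a lattice line}\label{sec:line}

\subsection{A priori estimate}
Suppose that the upper bound in Theorem \ref{resolvent} fails. Then there are a sequence $\lambda\to\infty$ and functions $u=u_\lambda\in H^2(\T^2)$ with
\begin{equation}\label{quasi}
(P+i\lambda a)u=f,\qquad \|u\|=1,\qquad \|f\|=o(\ell).
\end{equation}
Pairing the equation with $u$ and taking imaginary parts gives $\lambda\|a^{1/2}u\|^2=o(\ell)$. Since $Pu=f-i\lambda au$ and $a$ is bounded, we obtain
\begin{equation}\label{apriori}
\|a^{1/2}u\|=o(\Lambda/\lambda),\qquad \|Pu\|=o(\Lambda).
\end{equation}

\subsection{Selecting a periodic direction}
To a primitive vector $q\in\Z^2$ we attach the orthonormal coordinates
\[
(x,y)=|q|^{-1}(z\cdot q,\ z\cdot q^\perp),\qquad (\xi,\eta)=|q|^{-1}(k\cdot q,\ k\cdot q^\perp)
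\]
for a point $z\in\R^2$ and a frequency $k\in\Z^2$. Note that $\eta\in|q|^{-1}\Z$. A function on $\T^2$ has period $L=2\pi|q|$ in both $x$ and $y$, and its mean over $[0,L]^2$ equals its mean over $\T^2$. For $n\in|q|^{-1}\Z$, the orthogonal projection onto the frequencies with $\eta=n$ is
\begin{equation}\label{Pi}
\Pi w=e^{iny}w_n(x),\qquad w_n(x)=\frac1L\int_0^Lw(x,y)e^{-iny}\,dy.
\end{equation}
Norms of $L$-periodic functions of $x$ are taken over one period.

\begin{prop}\label{line}
Along a subsequence, there are a fixed primitive vector $q$ and numbers $n=n(\lambda)\in|q|^{-1}\Z$ such that $\lambda^2-n^2=o(\lambda)$ and $\|\Pi u\|\gtrsim1$.
\end{prop}

\begin{proof}
As $a$ is bounded below on some disc, there is a continuous function $\varphi$ of mean $3$ with $\varphi\leq Ca$. Choose a real trigonometric polynomial $p$ with $|p-(\varphi-1)|\leq1$. Then $p\leq Ca$ and $\widehat p(0)\geq1$. Expanding the mean of $p|u|^2$ in Fourier series gives
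\[
1\leq C\|a^{1/2}u\|^2+\sum_{j\neq0}|\widehat p(j)|\sum_{k\in\Z^2}|\widehat u(k)\widehat u(k+j)|.
\]
The first term on the right tends to zero and the sum over $j$ is finite. Hence, along a subsequence, $\sum_k|\widehat u(k)\widehat u(k+j)|\gtrsim1$ for one fixed $j\neq0$. Let $q$ be a primitive vector parallel to $j$.

Put $S=\{k\in\Z^2:||k|^2-\lambda^2|\leq\Lambda\}$. By \eqref{apriori},
\[
\sum_{k\notin S}|\widehat u(k)|^2\leq\Lambda^{-2}\|Pu\|^2=o(1).
\]
By Cauchy--Schwarz, the terms with $k\notin S$ or $k+j\notin S$ contribute $o(1)$ to $\sum_k|\widehat u(k)\widehat u(k+j)|$. A second application of Cauchy--Schwarz gives
\[
\sum_{k\in S'}|\widehat u(k)|^2\gtrsim1,\qquad S'=\{k\in S:k+j\in S\}.
\]
For $k\in S'$ we have $|2k\cdot j+|j|^2|\leq2\Lambda$. Thus $|\xi|\lesssim\Lambda$, and
\[
|\eta^2-\lambda^2|\leq\Lambda+\xi^2\lesssim\lambda\ell=o(\lambda).
\]
In particular $|\eta|=\lambda+o(1)$. Since $\eta\in|q|^{-1}\Z$, it takes at most two values on $S'$ when $\lambda$ is large. We let $n$ be the one that carries more of the mass.
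\end{proof}

\section{The averaging properties of the damped region}\label{sec:geom}

Fix a primitive vector $q$, and let $\ell$ be small. The \emph{shadow} of a component of the lift of $\omega$ is its projection on the $x$-axis. The shadows are bounded open intervals, and they are the translates of finitely many intervals by $2\pi|q|^{-1}\Z$.

For a shadow $J$ let $\rho_J(x)=\dist(x,\R\setminus J)$. Take $\chi_0\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\[
X=\{x:\rho_J(x)\geq\ell\text{ for some }J\},\qquad \chi(x)=\prod_J\chi_0\big(\rho_J(x)/\ell\big).
\]
The product is locally finite. The function $\chi$ is smooth and has period $2\pi/|q|$, so it is also a function on $\T^2$. It equals $1$ outside $X$ and vanishes near the midpoint of each shadow. Its derivatives vanish at distance more than $2\ell$ from the endpoints of the shadows, so
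\begin{equation}\label{chi}
\chi'=\chi''=0\ \text{ outside }X,\qquad \|\chi'\|_{L^2}+\|\chi''\|_{L^2}\lesssim\ell^{-3/2}.
\end{equation}

For $s>0$ we write $\omega_s=\{d\geq s\}$. The curvature assumption is used only in the next lemma.

\begin{lem}\label{geom}
For small $\ell$ the following hold.
\begin{itemize}
\item[(a)] $\displaystyle\mu(x):=\frac1L\int_0^L\one_{\omega_{\ell/2}}(x,y)\,dy\gtrsim\ell^{1/2}$ for all $x\in X$.
\item[(b)] $\displaystyle\int_{\T^2}\chi a\lesssim\ell^{\gamma+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Omega$ be a component of the lift of $\omega$, with shadow $J=(x_-,x_+)$. In $\Omega$, the function $d$ is the distance to $\partial\Omega$. It is therefore concave, and $d\leq\rho_J(x)$. Since $\partial\Omega$ is $C^2$ with positive curvature, at each of its two points above $x_\pm$ there are a tangent disc of radius $r_1$ contained in $\Omega$ and a tangent disc of radius $r_2$ containing $\Omega$. The radii can be chosen independent of $\Omega$.

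(a) The convex set $\Omega\cap\omega_{\ell/2}$ contains the two inner discs, with their radius reduced to $r_1-\ell/2$. For $\ell\leq r_1$, these cut the lines $x=x_-+\ell$ and $x=x_+-\ell$ in segments of length $2(r_1\ell-\frac34\ell^2)^{1/2}\geq(r_1\ell)^{1/2}$. By convexity, every vertical line between these two meets $\Omega\cap\omega_{\ell/2}$ in a segment at least as long.

(b) If $(x,y)\in\Omega$ and $\chi(x)\neq0$, then $\rho_J(x)<2\ell$. Hence $a(x,y)\lesssim\ell^\beta$, and $(x,y)$ lies in a cap of depth $2\ell$ of one of the two outer discs. These caps have area $O(\ell^{3/2})$. We sum over the components of $\omega$ and use $\beta+\frac32=\gamma+1$.
\end{proof}

\section{Localization of the resonant mode}\label{sec:local}

The projection $\Pi$ averages along closed geodesics, so it does not preserve smallness in $\omega$. However, modulo $P$ it agrees with a convolution at the scale $\lambda^{-1/2}$, which is much finer than $\ell$.

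\begin{lem}\label{key}
Fix $q$, let $\lambda\to\infty$, and let $n=n(\lambda)\in|q|^{-1}\Z$ satisfy $\lambda^2-n^2=o(\lambda)$. For large $\lambda$ there are Fourier multipliers $\Psi$ and $Q$ such that
\[
\Pi=\Psi+PQ,\qquad \|\Psi\|\leq1,\qquad \|Q\|\lesssim\lambda^{-1}.
\]
Moreover, $\|\one_A\Psi\one_B\|=O(\lambda^{-\infty})$ uniformly over measurable sets $A,B\subset\T^2$ with $\dist(A,B)\geq\ell/4$.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(\R^2;[0,1])$ be supported in the unit disc and equal to $1$ on the disc of radius $\frac12$. Set $K^2=\lambda/(2|q|)$, and let $\Psi$ have the symbol $\psi\big(\frac\xi K,\frac{\eta-n}K\big)$. The symbol of $P$ is
\[
\sigma=\xi^2+(\eta^2-n^2)-(\lambda^2-n^2).
\]
Consider a lattice point where the symbols of $\Pi$ and $\Psi$ differ.
\begin{itemize}
\item If $\eta=n$, then $|\xi|>K/2$. Hence $\sigma\geq K^2/4-o(\lambda)$.
\item If $\eta\neq n$, then $|\xi|\leq K$ and $|q|^{-1}\leq|\eta-n|\leq K$. Thus $|\eta+n|\geq2|n|-K\geq\lambda$ and $|\eta^2-n^2|\geq\lambda/|q|=2K^2$. Hence $|\sigma|\geq K^2-o(\lambda)$.
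\end{itemize}
In both cases $|\sigma|\gtrsim\lambda$. We define the symbol of $Q$ to be that of $\Pi-\Psi$ divided by $\sigma$ at these points, and zero elsewhere.

On periodic functions, $\Psi$ acts as a convolution over $\R^2$ with a kernel of modulus $K^2|\check\psi(Kz)|$, where $\check\psi$ is the inverse Fourier transform of $\psi$. Only $|z|\geq\ell/4$ contributes to $\one_A\Psi\one_B$, so Minkowski's inequality gives
\[
\|\one_A\Psi\one_B\|\leq\int_{|z|\geq K\ell/4}|\check\psi(z)|\,dz.
\]
This is $O(\lambda^{-\infty})$, because $\check\psi$ is a Schwartz function and $K\ell\gtrsim\lambda^{\frac12-\frac1{\gamma+2}}\geq\lambda^{1/10}$.
\end{proof}

We return to the sequence \eqref{quasi}, with $q$ and $n$ given by Proposition \ref{line}, and write $\Pi u=e^{iny}v(x)$.

\begin{cor}\label{shadow}
We have $\|\one_Xv\|_{L^2}=o(\ell^{3/2})$.
\end{cor}

\begin{proof}
The set $\omega_{\ell/2}$ is at distance at least $\ell/4$ from the complement of $\omega_{\ell/4}$. Since $|\Pi u|=|v(x)|$ and $\Pi u=\Psi u+QPu$, Lemmas \ref{geom}(a) and \ref{key} give
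\[
\ell^{1/4}\|\one_Xv\|_{L^2}\lesssim\|\one_{\omega_{\ell/2}}\Pi u\|\lesssim\|\one_{\omega_{\ell/4}}u\|+\lambda^{-1}\|Pu\|+O(\lambda^{-\infty}).
\]
On $\omega_{\ell/4}$ we have $a\gtrsim\ell^\beta$. By \eqref{apriori} and \eqref{scales}, the right side is $o(\ell^{-\beta/2}\Lambda/\lambda)=o(\ell^{7/4})$.
\end{proof}

\section{One-dimensional estimate}\label{sec:1D}

\begin{lem}\label{ode}
Let $w\in H^2(\R)$ and $F_0,F_1\in L^1(\R)$ be supported in one interval of length $L$. If $E\in\R$ and $-w''-Ew=F_0+F_1'$, then
\[
\|w\|_{L^\infty}\leq C_L\big(\|F_0\|_{L^1}+\|F_1\|_{L^1}\big),
\]
with $C_L$ independent of $E$.
\end{lem}

\begin{proof}
A fundamental solution of $-\partial_x^2-E$ is
\[
G(x)=-\frac{\sin(\sqrt E\,|x|)}{2\sqrt E}\quad\text{if }E\geq-1,\qquad
G(x)=\frac{e^{-\sqrt{-E}\,|x|}}{2\sqrt{-E}}\quad\text{if }E<-1,
\]
where the first expression is read as an entire function of $E$. Both $G$ and $G'$ are bounded on $[-L,L]$, uniformly in $E$. Since $w$ has compact support, $w=G*F_0+G'*F_1$.
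\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{resolvent}]
Let $E=\lambda^2-n^2$. Applying $\Pi$ to \eqref{quasi} gives $-v''-Ev=f_n-i\lambda(au)_n=:F$, in the notation \eqref{Pi}. Therefore
\[
-(\chi v)''-E\chi v=\chi F+\chi''v-2(\chi'v)'.
\]
By Cauchy--Schwarz, \eqref{apriori} and Lemma \ref{geom}(b),
\[
\|\chi F\|_{L^1}\lesssim\|f\|+\lambda\|a^{1/2}u\|\Big(\int_{\T^2}\chi a\Big)^{1/2}=o(\ell)+o\big(\Lambda\,\ell^{\frac{\gamma+1}2}\big)=o(1).
\]
By \eqref{chi} and Corollary \ref{shadow},
\[
\|\chi''v\|_{L^1}+\|\chi'v\|_{L^1}\lesssim\ell^{-3/2}\|\one_Xv\|_{L^2}=o(1).
\]
Consider a period that starts at the midpoint of a shadow. As $\chi$ vanishes near both of its ends, Lemma \ref{ode} applies to the restriction of $\chi v$ to this period, extended by zero. It yields $\|\chi v\|_{L^\infty}=o(1)$. We also have $\|(1-\chi)v\|_{L^2}\leq\|\one_Xv\|_{L^2}=o(1)$. Thus $\|\Pi u\|=o(1)$, which contradicts Proposition \ref{line}.
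\end{proof}

\section{Optimality}\label{sec:opt}

We begin with a standard consequence of dissipativity (compare \cite{CPSST}). It allows a quasimode to have a large error, provided that the error lies in the damped region.

\begin{lem}\label{diss}
For $\lambda>0$ we have $\|R(\lambda)a^{1/2}\|^2\leq\lambda^{-1}\|R(\lambda)\|$.
\end{lem}

\begin{proof}
If $w=R(\lambda)^*\phi$, then $(P-i\lambda a)w=\phi$. Pairing with $w$ and taking imaginary parts gives $\lambda\|a^{1/2}w\|^2\leq\|\phi\|\|w\|\leq\|R(\lambda)\|\|\phi\|^2$. This bounds $a^{1/2}R(\lambda)^*$, and hence its adjoint.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{resolvent}]
Choose $q$ so that a closed geodesic avoiding $\overline\omega$ is a vertical line. Its abscissa lies in a gap between the closed shadows. After a translation this gap is $(0,b)$, where $0$ and $b$ are endpoints of shadows and $b<2\pi/|q|$. Let $n\to+\infty$ in $|q|^{-1}\Z$, and set
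\[
E=\pi^2/b^2,\qquad \lambda=(n^2+E)^{1/2}.
\]
Lemma \ref{key} applies to this sequence. For small $\ell$, the strip $\Sigma=(-3\ell,b+3\ell)_x\times(\R/L\Z)_y$ embeds in $\T^2$, since its width is less than $2\pi/|q|$. Within this strip, $\chi=1$ on $[-\ell,b+\ell]$ and $\chi=0$ outside $[-2\ell,b+2\ell]$.

\smallskip
\noindent\emph{Step 1: a truncated sine.} For $-3\ell<x<b+3\ell$ put
\[
v=\chi\sin\frac{\pi x}b,\qquad r=-v''-Ev=-\chi''\sin\frac{\pi x}b-\frac{2\pi}b\chi'\cos\frac{\pi x}b.
\]
Outside $[0,b]$ the sine is $O(\ell)$. So $|r|\lesssim\ell^{-1}$, and $r$ is supported in $[-2\ell,-\ell]\cup[b+\ell,b+2\ell]\subset X$. With $\mu$ as in Lemma \ref{geom}, define on $\Sigma$
\[
U=e^{iny}v(x),\qquad g=e^{iny}\,\frac{r(x)}{\mu(x)}\,\one_{\omega_{\ell/2}}(x,y),
\]
where $g=0$ if $r(x)=0$. Extend both functions by zero to $\T^2$. By \eqref{Pi}, $\Pi g=e^{iny}r=PU$. Also $\|U\|\gtrsim1$, and $|U|\lesssim\ell\chi$ on $\omega$. Lemma \ref{geom} gives
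\begin{equation}\label{Ug}
\|g\|^2\lesssim\int\frac{r^2}{\mu}\,dx\lesssim\ell^{-3/2},\qquad
\|a^{1/2}U\|\lesssim\ell^{1+\frac{\gamma+1}2}=\Lambda/\lambda.
\end{equation}

\smallskip
\noindent\emph{Step 2: moving the error into $\omega$.} Set $u=U-Qg$. By Lemma \ref{key},
\[
Pu=\Pi g-PQg=\Psi g.
\]
In particular $u\in H^2(\T^2)$. Moreover $\|Qg\|\lesssim\lambda^{-1}\ell^{-3/4}=o(1)$, so $\|u\|\gtrsim1$. We write
\[
(P+i\lambda a)u=a^{1/2}F+e,
\]
where
\[
F=a^{-1/2}\one_{\omega_{\ell/4}}\Psi g+i\lambda a^{1/2}u,\qquad e=(1-\one_{\omega_{\ell/4}})\Psi g.
\]
Since $g$ vanishes outside $\omega_{\ell/2}$, Lemma \ref{key} gives $\|e\|=O(\lambda^{-\infty})$. By \eqref{Ug} and $\ell^{-\frac\beta2-\frac34}=\Lambda$,
\[
\|F\|\lesssim\ell^{-\beta/2}\|g\|+\lambda\|a^{1/2}U\|+\lambda\|Qg\|\lesssim\Lambda.
\]
Finally, Lemma \ref{diss} and $\Lambda^2=\lambda\ell$ yield
\[
1\lesssim\|u\|\leq\|R(\lambda)a^{1/2}\|\,\|F\|+\|R(\lambda)\|\,\|e\|\lesssim\big(\ell\|R(\lambda)\|\big)^{1/2}+\ell\|R(\lambda)\|.
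\]
Hence $\|R(\lambda)\|\gtrsim\ell^{-1}$. This proves Theorem \ref{resolvent}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
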